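\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\normF}[1]{\lVert #1\rVert_F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Positive Square-Energy Bound\\
for Graphs with Minimum Degree at Least Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}

\begin{abstract}
The positive square energy $s^+(G)$ of a graph $G$ is obtained by squaring
and adding its positive adjacency eigenvalues. Akbari, Hu, and Liu showed
that $s^+(G)\ge n$ when $G$ is connected, has $n$ vertices and minimum degree
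at least two, and is not a cycle. We give a short proof, with strict
inequality. It deletes edges at no more than two vertices and then applies
the Liu--Tang--Zhang bound $s^+\ge n-1$ for connected graphs.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. If the adjacency matrix $A(G)$ of a
graph $G$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, the \emph{positive
square energy} of $G$ is
\[
 s^+(G)=\sum_{\lambda_i>0}\lambda_i^2 .
\]
Liu, Tang, and Zhang~\cite{LTZ} settled a conjecture of Elphick, Farber,
Goldberg, and Wocjan~\cite{EFGW} by proving that $s^+(G)\ge n-1$ whenever $G$
is connected. The same bound holds for the negative eigenvalues.

Akbari, Kumar, Mohar, Pragada, and Zhang~\cite{AKMPZ} conjectured that $n-1$
can be raised to $n$ for connected graphs with more than $n$ edges. Akbari,
Hu, and Liu confirmed this for $2$-connected graphs~\cite{AHL1}, and then for
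graphs of minimum degree at least two~\cite[Theorem~1.1]{AHL2}. We reprove
the latter result in a slightly stronger, strict form.

\begin{theorem}\label{thm:main}
Every connected graph $G$ on $n$ vertices with $\delta(G)\ge2$, other than a
cycle, satisfies $s^+(G)>n$.
\end{theorem}

The proof in~\cite{AHL2} establishes a stability version of the doubly
nonnegative matrix inequality of~\cite{LTZ}, using a structure theorem and
several families of vector certificates. It also needs a coalescence
inequality, an integral formula for unicyclic graphs~\cite{NZ}, and the
$2$-connected case. None of these is used here. The only result on square
energy that our proof quotes is the bound $s^+(G)\ge n-1$.

Two ideas come from Akbari, Hu, and Liu: deleting a vertex of maximum degree
from a $2$-connected graph~\cite{AHL1}, and collecting a fixed gain from each
leaf block~\cite{AHL2}. The gain in~\cite{AHL2} is $1/3$, which leaves graphs
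with two leaf blocks to be treated separately. We obtain a gain of $1/2$ by a
local argument. The new ingredients are an inequality for one entry of the
positive part of a matrix (Lemma~\ref{lem:entry}), and the device of keeping
the edge to the cut vertex, whose degree we cannot control, while deleting
the other edges at a vertex.

A \emph{leaf block} of a connected graph is a block in which exactly one
vertex is a cut vertex of the graph; the remaining vertices of the block are
\emph{private}. All neighbours of a private vertex lie in its block.
Following~\cite{AHL2}, we call
\[
 \rho(H)=s^+(H)-|V(H)|+1
\]
the \emph{surplus} of a connected graph $H$. Our goal is to show that
$\rho(G)>1$.

\section{Spectral preliminaries}
Let $M_+$ and $M_-$ be the positive and negative parts of a real symmetric
matrix $M$, so that $M=M_+-M_-$, $M_\pm\succeq0$, and $M_+M_-=0$. Put
$|M|=M_++M_-$ and $s^+(M)=\normF{M_+}^2$. Then $|M|^2=M^2$ and
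$s^+(G)=s^+(A(G))$. We write $e_v$ for the standard basis vector of a vertex
$v$, and $\one_U$ for the indicator vector of a vertex set $U$.

\begin{theorem}[Liu--Tang--Zhang {\cite[Theorem~1.2]{LTZ}}]\label{thm:LTZ}
Every connected graph $H$ satisfies $s^+(H)\ge|V(H)|-1$, that is,
$\rho(H)\ge0$.
\end{theorem}

The next lemma is standard. Its first part is a form of Higham's description
of the nearest positive semidefinite matrix~\cite{Higham}; see
Zhang~\cite{Zhang} for its use with square energies. A trace derivative like
the second part was used by Liu and Tang~\cite[Section~5]{LT} to estimate the
effect of deleting a vertex from a bipartite graph.

\begin{lemma}\label{lem:variational}
Let $M$ and $D$ be real symmetric matrices, and put $M_t=M+tD$. Then
\begin{align}
 s^+(M)&\ge2\tr(MX)-\normF{X}^2\qquad\text{for all }X\succeq0,
 \label{eq:variational}\\
 \frac{d}{dt}\,s^+(M_t)&=2\tr\bigl(D(M_t)_+\bigr).
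 \label{eq:derivative}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{eq:variational} follows from $\tr(MX)\le\tr(M_+X)$ and
$\normF{M_+-X}^2\ge0$. It is an equality for $X=M_+$. Applying it to $M_{t'}$
with $X=(M_t)_+$, and to $M_t$ with $X=(M_{t'})_+$, gives
\[
 2(t'-t)\tr\bigl(D(M_t)_+\bigr)\le s^+(M_{t'})-s^+(M_t)
 \le2(t'-t)\tr\bigl(D(M_{t'})_+\bigr).
\]
Since $(M_t)_+$ is continuous in $t$, this proves \eqref{eq:derivative}.
\end{proof}

We shall bound the derivative \eqref{eq:derivative} by the following lemma.

\begin{lemma}\label{lem:entry}
Let $M$ be real symmetric, and let $e,u$ be orthonormal vectors such that
$e\T Me$, $u\T Mu$, and $t=e\T Mu$ are nonnegative. If
\[
 R\ge t^2\qquad\text{and}\qquad R\ge\|Me\|\,\|Mu\|-\ip{Me}{Mu},
\]
then $4\,e\T M_+u\ge3t-\sqrt R$.
\end{lemma}
\begin{proof}
Put $Z=|M|$, $a=e\T Ze$, $b=u\T Zu$, and $c=-e\T Zu$. Since $2M_+=M+Z$, the
claim says that $t+2c\le\sqrt R$. This is clear if $c\le0$, so assume $c>0$.
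As $Z-M\succeq0$,
\[
 (t+c)^2\le(a-e\T Me)(b-u\T Mu)\le ab.
\]
Let $w=e-u$. Because $\|w\|^2=2$, the matrix $I-ww\T$ is a reflection.
Moreover, $w\T Ze=a+c$ and $w\T Zu=-(b+c)$. Hence
\[
 \|Ze\|\,\|Zu\|\ge\ip{Ze}{(I-ww\T)Zu}=\ip{Ze}{Zu}+(a+c)(b+c).
\]
Since $Z^2=M^2$, we may replace $Z$ by $M$ in the two norms and in
$\ip{Ze}{Zu}$. Therefore
\[
 R\ge(a+c)(b+c)\ge\bigl(\sqrt{ab}+c\bigr)^2\ge(t+2c)^2.\qedhere
\]
\end{proof}

\section{Main Results}
The first lemma measures how much $s^+$ drops when all, or all but one, of
the edges at a vertex of small degree are deleted. Nothing is assumed about
the other end of the edge that is kept.

\begin{lemma}\label{lem:small}
Let $v$ be a vertex of degree $d$ in a graph $G$, and let $U$ be a set of
$k\le6$ neighbours of $v$, each of degree at most $d$. Obtain $G'$ by
deleting the edges between $v$ and $U$, and put $\Gamma=s^+(G)-s^+(G')$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
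\item If $k=d=2$, then $\Gamma>3/2$. If $k=d\ge3$, then $\Gamma>2$.
\item If $k=d-1\ge2$, then $\Gamma>1/2$.
\item If $k=d-1=1$ and $v$ lies in a triangle, then $\Gamma\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varepsilon=d-k\in\{0,1\}$, $A'=A(G')$, $e=e_v$, $u=\one_U/\sqrt k$, and
\[
 M_t=A'+t\,(eu\T+ue\T)\qquad(0\le t\le\sqrt k).
\]
Then $M_0=A(G')$ and $M_{\sqrt k}=A(G)$. The matrix $M_t$ is entrywise
nonnegative, and $e\T M_tu=t$ because $e\T A'u=0$. If $R_t$ is continuous in
$t$ and satisfies the hypotheses of Lemma~\ref{lem:entry} for $M_t$, then
\eqref{eq:derivative} gives
\begin{equation}\label{eq:integral}
 \Gamma=\int_0^{\sqrt k}4\,e\T(M_t)_+u\,dt
 \ge\frac{3k}2-\int_0^{\sqrt k}\sqrt{R_t}\,dt.
\end{equation}

In case (c), let $r$ be the neighbour of $v$ outside $U$. The vertex of $U$
is adjacent to $v$ and $r$ only, so $M_te=e_r+tu$ and $M_tu=e_r+te$. We may
take $R_t=(1+t^2)-1=t^2$, and \eqref{eq:integral} gives $\Gamma\ge1$.

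For (a) and (b), note that the entries of $A'\one_U$ lie between $0$ and $k$,
and that their sum is at most $k(d-1)$. Thus $\|A'u\|^2\le k(d-1)$, and
\[
 \|M_te\|^2=t^2+\varepsilon,\qquad
 \|M_tu\|^2\le t^2+k(d-1),\qquad
 \ip{M_te}{M_tu}\ge0.
\]
Take $R_t=\sqrt{(t^2+\varepsilon)(t^2+k(d-1))}$ and substitute $t=x\sqrt k$
in \eqref{eq:integral}. The result is
\[
 \Gamma\ge k\Bigl(\frac32-J_\varepsilon\Bigr),\qquad
 J_\varepsilon=\int_0^1
 \Bigl[\Bigl(x^2+\frac\varepsilon k\Bigr)
       \bigl(x^2+k+\varepsilon-1\bigr)\Bigr]^{1/4}dx.
\]
Apply Jensen's inequality to the fourth root, with the probability density
$\frac32\sqrt x$ for $J_0$ and the uniform density for $J_1$:
\begin{align*}
 J_0&=\int_0^1\sqrt x\,(x^2+k-1)^{1/4}\,dx
   \le\frac23\Bigl(k-\frac47\Bigr)^{1/4},\\
 J_1&=\int_0^1\Bigl(x^4+\Bigl(k+\frac1k\Bigr)x^2+1\Bigr)^{1/4}dx
   \le\Bigl(\frac65+\frac k3+\frac1{3k}\Bigr)^{1/4}.
\end{align*}
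These estimates give the following strict bounds, which prove (a) and (b).
\[
\begin{array}{cr|ccccc}
 &k&2&3&4&5&6\\ \hline
 \varepsilon=0&J_0<&3/4&5/6&1&1&7/6\\
 &\Gamma>&3/2&2&2&5/2&2\\ \hline
 \varepsilon=1&J_1<&5/4&4/3&4/3&4/3&7/5\\
 &\Gamma>&1/2&1/2&2/3&5/6&3/5
\end{array}
\]
Explicitly, the rows for $J_0$ and $J_1$ amount to
\begin{gather*}
 \tfrac{10}7<\bigl(\tfrac98\bigr)^4,\qquad
 \tfrac{17}7<\bigl(\tfrac54\bigr)^4,\qquad
 \tfrac{24}7<\tfrac{31}7<\bigl(\tfrac32\bigr)^4,\qquad
 \tfrac{38}7<\bigl(\tfrac74\bigr)^4,\\
 \tfrac{61}{30}<\bigl(\tfrac54\bigr)^4,\qquad
 \tfrac{104}{45}<\tfrac{157}{60}<\tfrac{44}{15}<\bigl(\tfrac43\bigr)^4,\qquad
 \tfrac{293}{90}<\bigl(\tfrac75\bigr)^4.\qedhere
\end{gather*}
\end{proof}

For larger degrees, one application of \eqref{eq:variational} is enough.

\begin{lemma}\label{lem:large}
Suppose that a vertex $v$ of a graph $G$ has a set $U$ of $k\ge7$ neighbours,
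each of degree at most $k+1$. Then $s^+(G)>s^+(G-v)+2$.
\end{lemma}
\begin{proof}
Let $A=A(G)$, let $N$ be obtained from $A$ by setting the row and column of
$v$ to zero, and put $y=\one_U$. The entries of $Ny$ lie between $0$ and $k$
and have sum at most $k^2$. Hence $\|Ny\|^2\le k^3$, and
\[
 y\T|N|y\le\|y\|\,\|Ny\|\le k^2.
\]
Put $\beta=3/(2k)$ and $z=e_v+\beta y$. The row and column of $v$ in $N_+$
are zero, so $\tr(AN_+)=\normF{N_+}^2=s^+(G-v)$. Using
\eqref{eq:variational} with $X=N_++zz\T$, and then $2N_+=N+|N|$, we obtain
\begin{align*}
 s^+(G)-s^+(G-v)
 &\ge2z\T Az-2z\T N_+z-\|z\|^4\\
 &=4\beta k+\beta^2y\T Ny-\beta^2y\T|N|y-(1+\beta^2k)^2\\
 &\ge6-\frac94-\Bigl(1+\frac9{4k}\Bigr)^2
 \ge\frac{15}4-\Bigl(\frac{37}{28}\Bigr)^2=\frac{1571}{784}>2.\qedhere
\end{align*}
\end{proof}

Together, the two lemmas show that each leaf block other than $K_2$
contributes more than $1/2$ to the surplus. No minimum degree assumption is
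needed for this.

\begin{theorem}\label{thm:leaves}
If a connected graph $G$ has at least $\ell$ leaf blocks of order at least
three, then $\rho(G)\ge\ell/2$. The inequality is strict when $\ell\ge1$.
\end{theorem}
\begin{proof}
The proof is by induction on $\ell$, starting from Theorem~\ref{thm:LTZ} for
$\ell=0$. Let $\ell\ge1$, and let $B$ be a leaf block of order at least
three, with cut vertex $r$. Let $d\ge2$ be the largest degree of a private
vertex of $B$. Choose a private vertex $v$ of $B$ of degree $d$, not adjacent
to $r$ if possible. Let $U$ consist of the neighbours of $v$ other than $r$,
and put $k=|U|\in\{d-1,d\}$. Every vertex of $U$ is private, and so has
degree at most $d\le k+1$. Also, $G-v$ is connected. We find a connected
graph $H$ such that
\begin{equation}\label{eq:step}
 \rho(G)>\rho(H)+\frac12.
\end{equation}

If $k\ge7$, or if $v$ is not adjacent to $r$, take $H=G-v$.
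Lemma~\ref{lem:large} or Lemma~\ref{lem:small}(a) gives $s^+(G)>s^+(H)+3/2$,
since an isolated vertex does not affect $s^+$. As $H$ has one vertex fewer
than $G$, \eqref{eq:step} follows.

Otherwise $k=d-1\le6$, and we obtain $H$ by deleting the edges between $v$
and $U$. This graph is $G-v$ with a pendant vertex attached at $r$, so it is
connected and has the same order as $G$. For $d\ge3$,
Lemma~\ref{lem:small}(b) gives \eqref{eq:step}. For $d=2$, all private
vertices of $B$ have degree two, and by the choice of $v$ they are all
adjacent to $r$. Thus $v$ lies in a triangle, and Lemma~\ref{lem:small}(c)
gives \eqref{eq:step}.

Now let $B'$ be any other leaf block of $G$. Passing to $H$ changes neither
$B'$ nor the neighbourhoods of its private vertices. Moreover, $H$ has a
vertex outside $B'$, namely a private vertex of $B$ other than $v$. Hence
$B'$ is a leaf block of $H$. By induction $\rho(H)\ge(\ell-1)/2$, and
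\eqref{eq:step} yields $\rho(G)>\ell/2$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has a cut vertex, then it has at least two leaf blocks. None of them
is $K_2$, because $\delta(G)\ge2$. Theorem~\ref{thm:leaves} gives
$\rho(G)>1$, as required.

If $G$ has no cut vertex, let $v$ be a vertex of maximum degree. This degree
is at least three, since $G$ is not a cycle. Apply Lemma~\ref{lem:small}(a)
or Lemma~\ref{lem:large} with $U$ the set of all neighbours of $v$, and then
apply Theorem~\ref{thm:LTZ} to the connected graph $G-v$:
\[
 s^+(G)>s^+(G-v)+2\ge(n-2)+2=n.\qedhere
\]
\end{proof}

The strict inequality also determines the equality cases. The first
assertion below is due to Akbari, Hu, and Liu~\cite{AHL2}.

\begin{corollary}
Let $G$ be a connected graph on $n$ vertices with $\delta(G)\ge2$. Then
$s^+(G)<n$ exactly when $G$ is a cycle with $n\equiv1\pmod4$, and $s^+(G)=n$
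exactly when $G$ is an even cycle.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, only cycles need to be considered. According
to~\cite[Proposition~9.1]{AKMPZ}, the difference $s^+(C_n)-n$ equals $0$ for
even $n$, equals $1-\sec(\pi/n)<0$ for $n\equiv1\pmod4$, and equals
$\sec(\pi/n)-1>0$ for $n\equiv3\pmod4$.
\end{proof}

\section{Declaration of AI Usage}
This paper, including its proofs, was produced by an artificial intelligence
system. No step of the argument relies on computer calculation.

\end{document}
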